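\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[lemma]{Definition}
}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}\bigskip}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Color-Critical Graphs Have Logarithmically Many\\ Cycle Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapira and Thomas proved that for $k\ge4$ every $k$-critical graph on $n$
vertices has a cycle of length $\Omega(\log n/\log k)$. We prove that it has
cycles of $\Omega(\log n/\log k)$ \emph{different lengths}. By Gallai's examples
from 1963 this is best possible up to a constant factor for every fixed $k$.
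The proof applies to any $2$-connected graph of minimum degree at least three
that is a minimal obstruction to list coloring or to a homomorphism.
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, and logarithms are to the base two. A graph is
\emph{$k$-vertex-critical} if it has chromatic number $k$ and deleting any vertex
lowers the chromatic number. It is \emph{$k$-critical} if deleting any edge does
so as well. We write $c(G)$ for the circumference of a graph $G$ and $\lambda(G)$
for the number of different lengths of cycles in $G$. Thus $\lambda(G)\le c(G)$.

Cycles in critical graphs have been studied along two lines. The first, begun by
Dirac~\cite{D} in 1952, asks how long a cycle is forced by the number $n$ of
vertices. Kelly and Kelly~\cite{KK} showed that for fixed $k\ge4$ the
circumference tends to infinity with $n$, and Gallai~\cite{G} constructed
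$k$-critical graphs of circumference $O_k(\log n)$. Alon, Krivelevich and
Seymour~\cite{AKS} obtained a lower bound of order $\sqrt{\log n/\log k}$.
Shapira and Thomas~\cite{ST} then matched Gallai's order of magnitude by proving
that
\begin{equation}\label{st}
c(G)\ge\frac{\log n}{100\log k}
\end{equation}
for every $k$-critical graph $G$ on $n\ge k+2$ vertices.

The second line asks how many cycle lengths are forced by the chromatic number.
Gy\'arf\'as~\cite{Gy}, confirming a conjecture of Bollob\'as and Erd\H{o}s,
showed that a graph of chromatic number $k$ has at least $k/2-1$ odd cycle
lengths. Mih\'ok and Schiermeyer~\cite{MS} proved the analogue for even lengths,
and Gao, Huo, Liu and Ma~\cite{GHLM} found $k-2$ consecutive lengths. These
bounds do not grow with $n$.

Gao, Huo and Ma~\cite[Question~1.5]{GHM} proposed to bring the two lines
together. They asked whether, for fixed $k\ge4$, the number of consecutive cycle
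lengths in a $k$-critical graph tends to infinity with $n$. Chen and
Ning~\cite{CN} recently showed that it need not: there are arbitrarily large
$4$-critical graphs without five consecutive cycle lengths. Our main result is
that the total number of cycle lengths always grows, and at the fastest rate that
Gallai's examples allow.

\begin{theo}\label{main}
For every integer $k\ge4$, every $k$-vertex-critical graph $G$ on $n$ vertices
satisfies
\[
\lambda(G)\ge\frac{\log n}{25000\log k}\;.
\]
\end{theo}

Apart from the constant, which we have not tried to optimize, this
contains~(\ref{st}). The proof does not use~(\ref{st}), and we know of no way to
deduce the theorem from it. Passing from one long cycle to proportionally many
cycle lengths is difficult even when the cycle is Hamiltonian; see~\cite{BGS} and
the recent preprint~\cite{Ham}.

Let $M_k(n)$ be the least value of $\lambda(G)$ over all $k$-critical graphs $G$
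on $n$ vertices. Theorem~\ref{main} determines its order of magnitude for every
fixed $k$.

\begin{coro}\label{order}
For all integers $k\ge4$ and $n\ge k+2$,
\[
\frac{\log n}{25000\log k}\le M_k(n)\le\frac{2(k-1)}{\log(k-2)}\log n+2k\;.
\]
\end{coro}

Applying the theorem to a critical subgraph shows that in a graph with few cycle
lengths the chromatic number is determined locally.

\begin{coro}\label{local}
Every graph $G$ of chromatic number $k\ge4$ has a subgraph of chromatic number
$k$ with at most $k^{25000\lambda(G)}$ vertices.
\end{coro}

One step of the proof has nothing to do with coloring.

\begin{theo}\label{trees}
If a $2$-connected graph $G$ of minimum degree at least three contains a tree
with $N$ vertices and maximum degree at most $10$, then
$\lambda(G)\ge(\log N)/34$.
\end{theo}

The closest earlier result that we know of is due to Di~Braccio, Katsamaktsis,
Ma, Malekshahian and Zhao~\cite{DKMMZ}. They found $\Omega(\log n)$ cycle lengths
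in \emph{degree $3$-critical} graphs, that is, graphs with $n$ vertices, $2n-2$
edges and no proper induced subgraph of minimum degree at least three.
Color-critical graphs present a further difficulty, because deleting a few
vertices may leave very many components. Much of our work goes into this
situation.

Several questions are not settled here. We do not determine how $M_k(n)$ depends
on $k$, and we do not answer the question of Gao, Huo and Ma for $k\ge5$. We also
do not know whether Theorem~\ref{main} remains true when only odd lengths are
counted.

In Section~\ref{overview} we isolate the property of critical graphs that we use
and outline the proof. Section~\ref{prelim} collects elementary lemmas, and
Section~\ref{sectrees} contains the proof of Theorem~\ref{trees}. In
Section~\ref{secthreads} we obtain cycle lengths from many components with common
neighbors. Theorem~\ref{main} is proved in Section~\ref{secmain}, and upper
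bounds are discussed in Section~\ref{secupper}.

\section{Proof Overview}\label{overview}

A nonempty set $K\subseteq V(G)$ is \emph{connected} if $G[K]$ is. We denote by
$N(K)$ the set of vertices outside $K$ that have a neighbor in $K$, and we often
identify a component with its vertex-set. The length of a path $P$ is denoted by
$\|P\|$.

\begin{definition}\label{deflabel}
Let $q\ge2$ be an integer. A \emph{$q$-labeling} of a graph $G$ is a family of
maps $\phi_v:V(G)\setminus\{v\}\to\{1,\ldots,q\}$, one for each vertex $v$, with
the following property. Whenever $K\subseteq V(G)$, $u\in K$ and
$v\notin K\cup N(K)$, the maps $\phi_u$ and $\phi_v$ differ at some vertex of
$N(K)$.
\end{definition}

The next lemma is the gluing argument of Alon, Krivelevich and
Seymour~\cite{AKS}, on which~\cite{ST} also rests.

\begin{lemma}\label{glue}
For $k\ge3$, every $k$-vertex-critical graph $G$ has a $(k-1)$-labeling.
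\end{lemma}

\paragraph{Proof.}
Let $\phi_v$ be a proper $(k-1)$-coloring of $G-v$. Suppose that $u\in K$, that
$v\notin K\cup N(K)$, and that $\phi_u$ and $\phi_v$ agree on $N(K)$. Using
$\phi_v$ on $K$ and $\phi_u$ elsewhere gives a proper $(k-1)$-coloring of $G$, a
contradiction.~\qed

The same argument gives a $q$-labeling of any vertex-minimal graph that cannot be
colored from given lists of size $q$, or that has no homomorphism to a given
graph on $q$ vertices. It is well known that for $k\ge4$ a $k$-vertex-critical
graph is $2$-connected and has minimum degree at least three. Hence
Theorem~\ref{main} is a special case of the following.

\begin{theo}\label{general}
Let $G$ be a $2$-connected graph of minimum degree at least three. If $G$ has a
$q$-labeling, then $|V(G)|\le q^{25000\lambda(G)}$.
\end{theo}

There are two ways in which such a graph can be large, and they produce cycle
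lengths for different reasons.

First, $G$ may contain a large tree of bounded degree, as Gallai's graphs do. We
then find two $2$-connected subgraphs that share at most one vertex, each
containing a constant fraction of the tree. They cannot both contain a longest
cycle. Passing to one of them therefore removes a cycle length at the cost of a
constant factor, and this step can be repeated. The idea of discarding the
longest objects while keeping a fixed fraction of the graph is used
in~\cite{DKMMZ} for leaf-to-leaf paths in trees.

Second, a small set of vertices may separate $G$ into many components. The
labeling then forces many vertices of the set to have many of these components in
common. Two components with three common neighbors contain two paths of different
lengths with the same ends, and $h$ such gadgets in series give $h+1$ lengths.
Chaining gadgets in this way is a familiar device; compare the adjusters of Liu
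and Montgomery~\cite{LM}.

The two phenomena may alternate at many scales, and we can afford to lose only a
factor $q^{O(1)}$ for each new length. In particular, we cannot fix the labels on
a whole separator. Instead we carry through the induction a set $W$ containing
all the gadgets found so far, and we fix labels only on the neighbors in $W$ of
the part of the graph under consideration. The other neighbors are merely
counted. If they are shared by many components, they yield new gadgets. If they
are not, their number drops when we pass to a component, and this drop pays for
the step.

\section{Some Preliminary Lemmas}\label{prelim}

We use the inequality $|A+B|\ge|A|+|B|-1$ for finite nonempty sets of integers
without comment. We also use the fact that a path whose ends lie in one block of
a graph is contained in that block.

If $D$ and $U$ are disjoint connected sets, then any two edges between them lie
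on a common cycle of $G[D\cup U]$. So if such edges exist, they all belong to one
block of $G[D\cup U]$, which we denote by $B(D,U)$.

\begin{lemma}\label{longest}
Let $B$ be a $2$-connected graph.
\begin{itemize}
\item[\rm(i)] Any two distinct vertices of $B$ are joined by a path of length at
least $c(B)/2$.
\item[\rm(ii)] If $B_1$ and $B_2$ are subgraphs of $B$ with at most one common
vertex, then $\lambda(B_i)<\lambda(B)$ for some $i\in\{1,2\}$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
For (i), join the two vertices to a longest cycle by disjoint paths, and add the
longer of the two arcs between their ends. If (ii) fails, then each $B_i$ contains
a cycle $C_i$ of length $c(B)$. There are two disjoint paths from $C_1$ to $C_2$,
each meeting each cycle once. (If the cycles share a vertex, take it as one of
the paths.) At least one of the paths has an edge. Together with the longer arc
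of each $C_i$ they form a cycle of length greater than $c(B)$, a
contradiction.~\qed

\begin{lemma}\label{split}
\begin{itemize}
\item[\rm(i)] A tree with $N\ge2$ vertices and maximum degree at most $10$ has an
edge whose deletion leaves two trees with at least $N/20$ vertices each.
\item[\rm(ii)] Let $\nu_1,\nu_2$ be nonnegative weight functions on a connected
set $U$. Then there are connected sets $U_1,U_2\subseteq U$ with
$|U_1\cap U_2|\le1$ and $\nu_i(U_i)\ge\nu_i(U)/3$ for $i=1,2$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
Call the components of $T-z$ the \emph{branches} of a tree $T$ at $z$. Every
weighted tree has a vertex $z$ at which each branch carries at most half of the
weight. For (i), use unit weights and take the edge from $z$ to a largest branch.

For (ii), take such a vertex $z$ for $\nu_1$ in a spanning tree of $G[U]$. Start
with $z$ and add branches, heaviest first, until at least a third of $\nu_1(U)$
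has been collected. The remaining branches together with $z$ also carry at least
a third. One of these two subtrees carries at least half of $\nu_2(U)$. Let it be
$U_2$, and let the other be $U_1$.~\qed

\begin{lemma}\label{tripod}
Let $A$ be a connected set and let $x,y,z\in N(A)$ be distinct.
\begin{itemize}
\item[\rm(i)] There are paths $P_{xy},P_{yz},P_{xz}$ with the indicated ends and
with nonempty interiors in $A$ such that $\|P_{xz}\|<\|P_{xy}\|+\|P_{yz}\|$.
\item[\rm(ii)] If $A'$ is a connected set disjoint from $A$ and $x,y,z\in N(A')$,
then there are two paths of different lengths from $x$ to $z$ with interiors in
$A\cup A'\cup\{y\}$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
For (i), attach $x,y,z$ as leaves to a spanning tree of $G[A]$ and take the paths
in the resulting tree. For (ii), let $P'_{xy},P'_{yz},P'_{xz}$ be the
corresponding paths for $A'$. The paths $P_{xy}\cup P'_{yz}$ and
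$P'_{xy}\cup P_{yz}$ have greater total length than $P_{xz}$ and $P'_{xz}$, so
these four paths do not all have the same length.~\qed

The next three lemmas give a crude bound on the circumference in terms of
$\lambda$, which is all that we need.

\begin{lemma}\label{fan}
Let $P$ be a path, let $U$ be a connected set disjoint from $P$, and suppose that
exactly $m\ge2$ vertices of $P$ have a neighbor in $U$. Then
$m\le9^{\lambda(B)}$, where $B=B(V(P),U)$.
\end{lemma}

\paragraph{Proof.}
We use induction on $m$. Since $B$ contains a cycle, we may assume that $m>9$.
Divide $P$ into disjoint paths $P_1,P_2$, each containing at least $m/3$ of the
$m$ vertices. Choose a neighbor in $U$ for each of these vertices, and let
$\nu_i(u)$ count the vertices of $P_i$ that chose $u$. Lemma~\ref{split}(ii)
gives sets $U_1,U_2$ such that at least $m/9>1$ vertices of $P_i$ have a neighbor
in $U_i$. The graphs $B_i=B(V(P_i),U_i)$ are $2$-connected, are contained in $B$,
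and share at most one vertex. By induction and Lemma~\ref{longest}(ii), we have
$m/9\le9^{\lambda(B_i)}\le9^{\lambda(B)-1}$ for some $i$.~\qed

\begin{lemma}\label{twolengths}
Let $G$ be $2$-connected with minimum degree at least three, let $P$ be a path
with at least two vertices, and let $Q$ be a component of $G-V(P)$. Then
$G[V(P)\cup Q]$ contains two paths of different lengths with the same ends as
$P$.
\end{lemma}

\paragraph{Proof.}
We use induction on $|Q|$. Suppose first that $Q$ has three neighbors $x,y,z$, in
this order on $P$. By Lemma~\ref{tripod}(i), one of $P_{xy},P_{yz},P_{xz}$
differs in length from the subpath of $P$ with the same ends, and we substitute
it for that subpath.

Otherwise $Q$ has exactly two neighbors $x,y$. Let $R$ be a path from $x$ to $y$
with nonempty interior in $Q$. It suffices to find two paths of different lengths
from $x$ to $y$ in $G[Q\cup\{x,y\}]$. An internal vertex of $R$ is incident with
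an edge not in $R$. If this edge is a chord of $R$, it gives a shorter path. If
not, it leads to a component $Q'$ of $G-V(R)$ properly contained in $Q$, and we
apply induction to $R$ and $Q'$.~\qed

\begin{lemma}\label{circ}
If $G$ is $2$-connected with minimum degree at least three, then
$c(G)\le2^{4\lambda(G)}$.
\end{lemma}

\paragraph{Proof.}
Put $L=\lambda(G)$ and suppose that a cycle $C$ has more than
$2^{4L}\ge L(9^L+1)$ vertices. Choose $L$ disjoint subpaths of $C$ with $9^L+1$
vertices each. Let $P$ be one of them, and let $U$ be the component of $G-V(P)$
containing the rest of $C$. The ends of $P$ have neighbors in $U$, so by
Lemma~\ref{fan} some internal vertex of $P$ has none. This vertex is incident
with a chord of $P$, or is adjacent to a component of $G-V(C)$ all of whose
neighbors lie on $P$. Using the chord or Lemma~\ref{twolengths}, we obtain two
paths of different lengths, either of which can replace $P$ in $C$. The
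components used for different subpaths are distinct, so the $L$ replacements can
be made independently. This gives $L+1$ cycle lengths, a contradiction.~\qed

\section{Trees of Bounded Degree}\label{sectrees}

Call a tree \emph{thin} if it has maximum degree at most $10$.
Theorem~\ref{trees} follows at once from Lemma~\ref{circ} and the next lemma. The
lemma has no hypothesis on degrees, so that it can be applied to subgraphs.

\begin{lemma}\label{thin}
If a $2$-connected graph $B$ contains a thin tree $T$ with $N$ vertices, then
$N\le2^{26\lambda(B)}c(B)^2$.
\end{lemma}

\paragraph{Proof.}
Let $\gamma=1/4000$ and $\eps=\gamma^2/4$, so that $1/\eps<2^{26}$. Put
$L=\lambda(B)$ and $c=c(B)$. We prove that $N\le\eps^{-L}c^2$ by induction on
$|V(B)|$. Since $L\ge1$ and $c\ge3$, we may assume that $\eps N\ge3$.

A \emph{good pair} consists of two $2$-connected subgraphs of $B$ with at most one
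common vertex, each containing a thin tree with at least $\eps N$ vertices. If a
good pair exists, then induction and Lemma~\ref{longest}(ii) give
$\eps N\le\eps^{-(L-1)}c^2$, as required.

Split $T$ into trees $T_1,T_2$ as in Lemma~\ref{split}(i), and extend their
vertex-sets to a partition of $V(B)$ into connected sets $V_1,V_2$. A block of
$B[V_i]$ that meets $T_i$ does so in a subtree. So if each $B[V_i]$ has a block
containing at least $\eps N$ vertices of $T$, then these blocks form a good pair.
We may therefore assume that every block of $H=B[V_1]$ contains fewer than
$\eps N$ vertices of $T$.

All paths in $H$ between two given vertices use edges of the same blocks. We call
the union of these blocks a \emph{chain}.

\medskip\noindent
\emph{Case 1: some chain contains at least $\gamma N$ vertices of $T$.}
The chain has at least two blocks, and we may extend it so that its first and
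last blocks are end-blocks of $H$. Let $\beta_1,\ldots,\beta_r$ be its blocks. Put
$c_i=c(\beta_i)$, or $c_i=2$ if $\beta_i$ is a single edge. As $B$ is
$2$-connected, each of $\beta_1$ and $\beta_r$ has a vertex that is not a
cut-vertex of $H$ and has a neighbor in $V_2$. By Lemma~\ref{longest}(i), these
two vertices are joined by a path with at least $c_i/2$ edges in each $\beta_i$.
This path extends through $V_2$ to a cycle, and hence $\sum_ic_i\le2c$.

By induction and our assumption on blocks, the number of vertices of $T$ in
$\beta_i$ is at most
\[
\min\{\eps N,\ \eps^{-L}c_i^2\}\le c_i\sqrt{\eps^{1-L}N}\;.
\]
Summing over $i$ gives $\gamma N\le2c\sqrt{\eps^{1-L}N}$, that is,
$N\le\eps^{-L}c^2$.

\medskip\noindent
\emph{Case 2: every chain contains fewer than $\gamma N$ vertices of $T$.}
We construct a good pair. By Lemma~\ref{split}(i), deleting some edge $x_1x_2$ of
$T_1$ leaves trees $R_1,R_2$ with $x_i\in V(R_i)$ and
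$|V(R_i)|\ge N/400=10\gamma N$. Extend their vertex-sets to a partition of $V_1$
into connected sets $D_1,D_2$, and let $\beta=B(D_1,D_2)$, a block of $H$. Then
$S_i=V(R_i)\setminus V(\beta)$ has at least $9\gamma N$ elements.

We claim that every $v\in S_i$ lies on a path $P_v$ in $B[D_i]$ from $x_i$ to a
vertex with a neighbor $g(v)\in V_2$. Indeed, contracting $V_2$ to a single vertex
$z$ gives a $2$-connected graph, which contains a path from $x_i$ to $z$ through
$v$. Delete $z$ from this path. What remains is a path in $H$ that starts in
$\beta$, leaves $\beta$ at some vertex $w$ before reaching $v$, and never
returns. All edges between $D_1$ and $D_2$ lie in $\beta$, so the part from $w$
onwards lies in $D_i$. Replace the part up to $w$ by a path from $x_i$ to $w$ in
$B[D_i]$. This path lies in $\beta$, and the claim follows.

Apply Lemma~\ref{split}(ii) to $V_2$ with $\nu_i(u)=|\{v\in S_i:g(v)=u\}|$. We
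obtain connected sets $U_1,U_2\subseteq V_2$, with at most one common vertex,
such that $S'_i=\{v\in S_i:g(v)\in U_i\}$ has at least $3\gamma N$ elements. Let
$B_i=B(D_i,U_i)$. The paths $P_v$ with $v\in S'_i$ start at $x_i$ and end in
$B_i$. Since $B_i$ is a block of $B[D_i\cup U_i]$, they all first meet $B_i$ in
the same vertex $w_i$, and stay in $B_i$ from there on. So the vertices of
$S'_i$ outside $B_i$ lie on paths from $x_i$ to $w_i$ in $H$, and hence in one
chain. There are fewer than $\gamma N$ of them. Thus $B_i$ meets $R_i$ in a
subtree with at least $2\gamma N\ge\eps N\ge3$ vertices. In particular $B_i$ is
$2$-connected, and $B_1,B_2$ form a good pair.~\qed

For a connected set $K$, let $\tau(K)$ be the largest number of vertices of a thin
tree in $G[K]$. The next lemma shows that a largest thin tree is a useful
separator. It is an exchange argument in the spirit of Win's
theorem~\cite{Win} on spanning trees of bounded degree.

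\begin{lemma}\label{exchange}
Let $K$ be a connected set, let $T$ be a thin tree in $G[K]$ with $\tau(K)$
vertices, and let $\theta>0$. Then at most $\tau(K)/(4\theta)$ vertices of $T$
have a neighbor in some component $F$ of $G[K]-V(T)$ with $\tau(F)\ge\theta$. In
particular, every component $F$ satisfies $\tau(F)\le\tau(K)/4$.
\end{lemma}

\paragraph{Proof.}
Let $X$ be the set of vertices in question, which we may assume to be nonempty.
Let $x\in X$ be adjacent to a component $F$ with $\tau(F)\ge\theta$. Then $x$ has
degree $10$ in $T$, for otherwise $T$ could be extended. Take a largest thin tree
$T'$ in $G[F]$, and join $x$ to it by a shortest path through $F$, ending at $w$.
If $w$ has degree $10$ in $T'$, delete a smallest branch of $T'$ at $w$. The
result is a thin tree in which $x$ is a leaf and which has at least $\theta/2$
other vertices, all in $F$. It can be substituted for any branch of $T$ at $x$.
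So every such branch has at least $\theta/2$ vertices.

Of the $10|X|$ branches of $T$ at vertices of $X$, at most $2(|X|-1)$ meet $X$.
The others are distinct components of $T-X$. Hence
$\tau(K)\ge8|X|\cdot\theta/2$. For the last assertion take $\theta=\tau(F)$.~\qed

\section{Threads}\label{secthreads}

In this section and the next, $G$ is a $2$-connected graph with a $q$-labeling
$(\phi_v)$, and $L=\lambda(G)$.

\begin{definition}
Let $W\subseteq V(G)$ have at least two elements, let $y\in W$, and let $p\ge1$.
The pair $(W,y)$ is \emph{$p$-rich} if for every $w\in W\setminus\{y\}$ the graph
$G[W]$ contains paths of at least $p$ different lengths from $y$ to $w$. A
\emph{region} for $(W,y)$ is a connected set $K$ disjoint from $W$ such that $y$
has a neighbor in the component of $G-W$ containing $K$.
\end{definition}

Taking $w$ adjacent to $y$, we see that a $p$-rich pair can exist only if
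\begin{equation}\label{pL}
p\le L+1\;.
\end{equation}

Fix a $p$-rich pair $(W,y)$ and a region $K$ for it. A \emph{scattered family} is
a family $\F$ of pairwise disjoint connected subsets of $K$ with no edges between
different members. For $F\in\F$ we write $N^*(F)=N(F)\setminus W$.

\begin{definition}
Let $h\ge1$ be an integer. A set of $12$ vertices is \emph{$h$-popular} for $\F$
if it is contained in $N^*(F)$ for at least $30h$ members $F\in\F$. An
\emph{$h$-thread} of $\F$ is a sequence of $30h$ distinct vertices in which every
$12$ consecutive terms form an $h$-popular set.
\end{definition}

Our first lemma turns a thread into $h$ new lengths. It is essential that some
member of the family acquires only $O(h)$ new neighbors in the process.

\begin{lemma}\label{thread}
If a scattered family $\F$ has an $h$-thread, then there are a member $F\in\F$
and a $(p+h)$-rich pair $(W',y')$ such that $W\subseteq W'$, the set $F$ is a
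region for $(W',y')$, and $|N(F)\cap(W'\setminus W)|\le32h$.
\end{lemma}

\paragraph{Proof.}
Let $Y$ be the set of vertices of the thread. It is disjoint from $W$ and from all
members of $\F$, and it lies in the component of $G-W$ that contains $K$. Let
$\F'$ consist of the members with at least two neighbors in $Y$.

\medskip\noindent
\emph{Step 1: joining $W$ to the thread.}
Identify the vertices of $W\setminus\{y\}$ to a single vertex $w^*$. No single
vertex separates $\{y,w^*\}$ from $Y$. For $w^*$ this holds because $K$ is a
region, and for any other vertex because $G$ is $2$-connected. By Menger's
theorem, $G$ has disjoint paths $P_1,P_2$ from $W$ to $Y$, each with exactly one
vertex in $W$ and one in $Y$, such that $P_1$ starts at $y$. Let $z$ be the first
vertex of $P_2$.

These paths may pass near many members of $\F'$, so we modify them. Say that a
set of vertices \emph{touches} $F$ if it meets $F\cup N(F)$. If $P_i$ touches at
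most one member of $\F'$, let $P'_i=P_i$. Otherwise let $P'_i$ be the shortest
initial segment of $P_i$ that touches at least two members of $\F'$, and
\emph{reserve} two of them. Let $e_i$ be the last vertex of $P'_i$. Let
$\mathcal D$ consist of the reserved members and the members of $\F'$ touched by
$P'_1-e_1$ or $P'_2-e_2$. Then $|\mathcal D|\le6$.

Let $J$ be the subgraph of $G$ induced by $Y$, the reserved members, and the
vertices of $P'_1$ and $P'_2$. No vertex $v$ separates $\{y,z\}$ from $Y$ in $J$.
Indeed, some $P'_i$ avoids $v$. Either it reaches $Y$, or one of its two reserved
members avoids $v$ and has a neighbor in $Y\setminus\{v\}$. So $J$ contains
disjoint paths $Q_1,Q_2$, starting at $y$ and $z$ respectively, such that $Q_i$
meets $Y$ exactly in its last vertex $b_i$. Each meets $W$ only in its first
vertex.

A member $F\in\F'\setminus\mathcal D$ does not contain $e_i$, since otherwise the
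preceding vertex of $P'_i$ would touch it. It follows that
\begin{equation}\label{clean}
F\cap V(J)=\emptyset\quad\text{and}\quad N(F)\cap V(J)\subseteq Y\cup\{e_1,e_2\}
\qquad\text{for all }F\in\F'\setminus\mathcal D\;.
\end{equation}

\medskip\noindent
\emph{Step 2: moving along the thread.}
Divide the thread into consecutive intervals $I_1,\ldots,I_{5h}$ of six vertices
each, and let $b_i\in I_{\alpha_i}$. Each $\alpha_i$ is at distance less than $h$
from at most one of the numbers $1$, $2h+1$, $4h+1$. So one of these numbers, say
$\delta$, satisfies $|\delta-\alpha_i|\ge h$ for $i=1,2$. Choose any
$y'\in I_\delta$. In each interval $I_j$ with $j\ne\delta$, choose four distinct
vertices $u^1_j,v^1_j,u^2_j,v^2_j$ other than $b_1$ and $b_2$.

For $i=1,2$ put $w^i_{\alpha_i}=b_i$ and $w^i_\delta=y'$, and put $w^i_j=u^i_j$
for $j$ strictly between $\alpha_i$ and $\delta$. We move from $\alpha_i$ to
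$\delta$ one interval at a time. For the move from $j$ to $j'=j\pm1$, the three
vertices $w^i_j,v^i_j,w^i_{j'}$ lie among $12$ consecutive terms of the thread.
So at least $30h$ members of $\F'$ are adjacent to all three. We assign two of
them to this move. By Lemma~\ref{tripod}(ii) there are two paths of different
lengths from $w^i_j$ to $w^i_{j'}$ whose internal vertices lie in these two
members or equal $v^i_j$.

There are fewer than $10h$ moves in all, and $20h+7\le30h$. So the members
assigned to the moves can be chosen distinct and outside $\mathcal D$, and there
remains a member $F\in\F'\setminus\mathcal D$ that is adjacent to $y'$ and is not
assigned to any move.

Let $H_i$ be the union of all paths obtained by following $Q_i$ and then one of
the two paths for each move from $\alpha_i$ to $\delta$. These paths have at least
$h+1$ different lengths. By~(\ref{clean}) and the choice of the vertices, $H_1$
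and $H_2$ meet only in $y'$. Moreover, $H_1$ meets $W$ only in $y$, and $H_2$
meets $W$ only in $z$. Put $W'=W\cup V(H_1)\cup V(H_2)$.

\medskip\noindent
\emph{Step 3: verification.}
Let $w\in W'\setminus\{y'\}$. We describe paths from $y'$ to $w$ in $G[W']$.
\begin{itemize}
\item If $w\in W\setminus\{y\}$, go from $y'$ to $y$ in $H_1$, and then to $w$ in
$G[W]$.
\item If $w\in V(H_1)$, go from $y'$ to $z$ in $H_2$, then to $y$ in $G[W]$, and
then to $w$ along a fixed path in $H_1-y'$.
\item If $w\in V(H_2)$, go from $y'$ to $y$ in $H_1$, then to $z$ in $G[W]$, and
then to $w$ along a fixed path in $H_2-y'$.
\end{itemize}
In each case the first part can be given $h+1$ different lengths and,
independently, the second part $p$ different lengths. So $(W',y')$ is
$(p+h)$-rich. The set $F$ is disjoint from $W'$ and adjacent to $y'$, and hence is
a region for $(W',y')$. By~(\ref{clean}), and since $F$ is adjacent to no other
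member, its neighbors in $W'\setminus W$ lie in $Y\cup\{e_1,e_2\}$. There are at
most $30h+2\le32h$ of them.~\qed

The second lemma says that a family without a long thread is small. The bound
depends only on the \emph{proportion} of the available neighbors that each member
sees, and not on their number. The proof combines the labeling with a count in
the style of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{count}
Let $\F$ be a scattered family with no $h$-thread. Suppose that each $F\in\F$
contains a vertex $v_F$ such that all the maps $\phi_{v_F}$ agree on
$W\cap\bigcup_{F\in\F}N(F)$. Let $m\ge d>0$ be real numbers such that
\[
1+\Bigl|\bigcup_{F\in\F}N^*(F)\Bigr|\le m
\qquad\text{and}\qquad 1+|N^*(F)|\ge d\quad\text{for all }F\in\F\;.
\]
Then $|\F|\le(m/d)^{144}q^{800h}$.
\end{lemma}

\paragraph{Proof.}
Put $b=|\F|$, $\rho=m/d$, $R=30h$ and $X=\bigcup_{F\in\F}N^*(F)$. The set $X$ is
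disjoint from all members of $\F$. For distinct members $F$ and $F'$, the maps
$\phi_{v_F}$ and $\phi_{v_{F'}}$ differ on $N(F)$ by Definition~\ref{deflabel},
and hence on $N^*(F)$. Consequently,
\begin{equation}\label{inside}
\text{for each }X'\subseteq X\text{, at most }q^{|X'|}\text{ members }F
\text{ satisfy }N^*(F)\subseteq X'\;.
\end{equation}

Start with the collection of all $h$-popular sets. As long as some $11$-element
set $I$ lies in at least one and at most $R$ of the remaining sets, delete all
these sets, and let $X_I$ be their union. Thus $|X_I|\le R+11$. If any set
survived, then each $11$-element subset of a surviving set would lie in more than
$R$ surviving sets, and we could build an $h$-thread one vertex at a time. So all
sets are deleted. Each $I$ is used at most once, and therefore there are at most
$Rm^{11}$ popular sets.

We first bound $b$ in terms of $m$. At most $Rm^{12}$ members $F$ have an
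unpopular $12$-element subset of $N^*(F)$. By~(\ref{inside}), at most
$m^{11}q^{11}$ members have $|N^*(F)|\le11$. For any other member $F$, consider
the first step at which a subset of $N^*(F)$ is deleted, and let $I$ be the set
used at that step. Then $I\subseteq N^*(F)$, and every set $I\cup\{x\}$ with
$x\in N^*(F)\setminus I$ is deleted at that step. Hence $N^*(F)\subseteq X_I$,
and by~(\ref{inside}) there are at most $m^{11}q^{R+11}$ such members. Altogether
\begin{equation}\label{first}
b\le3m^{12}q^{R+11}\;.
\end{equation}

Next we show that $b\le Z$ or $m\le Z$, where $Z=2R(24\rho)^{12}$. If $d<24$, then
$m<24\rho\le Z$. So let $d\ge24$. Each $N^*(F)$ has at least $d/2$ elements, and
hence at least $(d/24)^{12}$ subsets of size $12$. Counting unpopular and popular
subsets separately gives
\[
b\,(d/24)^{12}\le Rm^{12}+b\cdot Rm^{11}\;.
\]
If $(d/24)^{12}\ge2Rm^{11}$, this yields $b\le Z$. Otherwise
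$(d/24)^{12}<2Rm^{11}$, which rearranges to $m<Z$.

In view of~(\ref{first}), in all cases $b\le3Z^{12}q^{R+11}$. Since
$60h\le2^{6h}$ and $24^{144}<2^{661}$, we have $3Z^{12}\le2^{735h}\rho^{144}$.
Since also $R+11\le41h$ and $q\ge2$, the lemma follows.~\qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

We keep the notation of Section~\ref{secthreads} and put $A=700\log q$. The
following statement is designed for induction.

\begin{lemma}\label{key}
Let $(W,y)$ be a $p$-rich pair, let $K$ be a region for it, and let
$a=1+|N(K)\setminus W|$. Let $S\subseteq K$, and suppose that the maps $\phi_v$
with $v\in S$ all agree on $N(K)\cap W$. Then
\[
|S|\le\tau(K)^A\;a^{145}\;q^{833(L+1-p)}\;.
\]
\end{lemma}

Before proving the lemma we deduce Theorem~\ref{general}, and with it
Theorem~\ref{main}.

\paragraph{Proof of Theorem~\ref{general}, assuming Lemma~\ref{key}.}
Let $yz$ be an edge of $G$ and let $W=\{y,z\}$. The pair $(W,y)$ is $1$-rich, and
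since $G$ is $2$-connected, every component of $G-W$ is a region for it. Divide
the vertices $v\notin W$ into at most $q^2$ classes according to the restriction
of $\phi_v$ to $W$. By Definition~\ref{deflabel}, each class lies in a single
component $K$ of $G-W$. We have $\tau(K)\le2^{34L}$ by Theorem~\ref{trees}, and
so Lemma~\ref{key}, with $a=1$, gives
\[
|V(G)|\le2+q^2\cdot2^{34LA}\cdot q^{833L}=2+q^{24633L+2}\le q^{25000L}\;,
\]
as required.~\qed

\paragraph{Proof of Lemma~\ref{key}.}
We use induction on $|K|$, for all rich pairs simultaneously. Put $\tau=\tau(K)$
and let $\Phi$ denote the claimed bound. By~(\ref{pL}) we have $\Phi\ge\tau^A$.
Let $T$ be a thin tree in $G[K]$ with $\tau$ vertices. If $T$ spans $K$, then
$|S|\le\tau\le\Phi$. Otherwise $\tau\ge4$ by Lemma~\ref{exchange}, and
$|S\cap V(T)|\le\tau\le\Phi/2$. It remains to show that the components of
$G[K]-V(T)$ together contain at most $\Phi/2$ elements of $S$.

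These components form a scattered family, and each is a region for $(W,y)$. For a
component $F$ we have $N(F)\cap W\subseteq N(K)\cap W$ and
$N^*(F)\subseteq(N(K)\setminus W)\cup V(T)$. By Lemma~\ref{exchange} there is an
integer $i\ge2$ such that
\begin{equation}\label{typei}
2^{-i-1}\tau<\tau(F)\le2^{-i}\tau\;.
\end{equation}
By the same lemma, the components satisfying~(\ref{typei}) for a given $i$ have in
total at most $2^{i-1}$ neighbors in $T$. So the union of their sets $N^*(F)$ has
at most $a-1+2^{i-1}\le2^ia-1$ elements. In particular, there is an integer
$j\ge0$ such that
\begin{equation}\label{typej}
2^{i-j-1}a<1+|N^*(F)|\le2^{i-j}a\;.
\end{equation}
We call $(i,j)$ the \emph{type} of $F$.

Fix a type $(i,j)$ and put $\eta=2^{-iA+145(i-j)}$. For each integer $h\ge0$, let
$\F_h$ be the family of components $F$ of this type such that
\[
|S\cap F|>\eta\,\Phi\,q^{-801h}\;.
\]
The induction hypothesis, applied to $(W,y)$, $F$ and $S\cap F$, shows that
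$\F_0=\emptyset$.

We claim that for $h\ge1$ the family $\F_h$ has no $h$-thread. Suppose that it
has one, and let $F\in\F_h$ and $(W',y')$ be given by Lemma~\ref{thread}. Divide
$S\cap F$ into at most $q^{32h}$ classes according to the restriction of $\phi_v$
to $N(F)\cap(W'\setminus W)$. Within each class the maps $\phi_v$ agree on
$N(F)\cap W'$. Also $N(F)\setminus W'\subseteq N^*(F)$. So the induction
hypothesis, applied to the $(p+h)$-rich pair $(W',y')$, the region $F$ and each
class in turn, gives
\[
|S\cap F|\le q^{32h}\cdot\eta\,\Phi\,q^{-833h}=\eta\,\Phi\,q^{-801h}\;.
\]
This contradicts $F\in\F_h$ and proves the claim.

We may now apply Lemma~\ref{count} to $\F_h$, with any choice of
$v_F\in S\cap F$ and with $m=2^ia$ and $d=2^{i-j-1}a$. It gives
$|\F_h|\le2^{144(j+1)}q^{800h}$. Every component of type $(i,j)$ that meets $S$
belongs to $\F_h\setminus\F_{h-1}$ for some $h\ge1$. Hence the components of this
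type together contain at most
\[
\sum_{h\ge1}2^{144(j+1)}q^{800h}\cdot\eta\,\Phi\,q^{-801(h-1)}
\le2^{144(j+1)+1}q^{800}\,\eta\,\Phi
=2^{145}q^{800}\,2^{-i(A-145)}\,2^{-j}\,\Phi
\]
elements of $S$. Summing over $i\ge2$ and $j\ge0$, and using
$2^{2A}=q^{1400}$, we obtain at most
\[
2^{147}q^{800}\,2^{-2(A-145)}\,\Phi=2^{437}q^{-600}\,\Phi\le\Phi/2\;.
\]
This completes the proof of Lemma~\ref{key}.~\qed

\section{Upper Bounds}\label{secupper}

Gallai's graphs~\cite{G} are obtained by gluing copies of $K_k$ along a tree, all
the copies sharing one vertex. Shapira and Thomas~\cite[Corollary~1.2]{ST} adapted
the construction to every order. They showed that for all $k\ge4$ and $n\ge k+2$
there is a $k$-critical graph on $n$ vertices of circumference at most
\[
\frac{2(k-1)}{\log(k-2)}\log n+2k\;.
\]
Since $\lambda(G)\le c(G)$, this is the upper bound in Corollary~\ref{order}. The
lower bound is Theorem~\ref{main}.

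Theorem~\ref{general} is best possible up to the constant in the exponent,
uniformly in $q$. To see this, let $s\ge3$ and consider the complete bipartite
graph with parts $X$ and $Y$, where $|X|=s$ and $|Y|=q^s$. It is $3$-connected,
and its cycle lengths are the $s-1$ numbers $4,6,\ldots,2s$. Choose the maps
$\phi_v$ with $v\in Y$ to be pairwise distinct on $X$, and those with $v\in X$ to
be pairwise distinct on $Y$. If $u\in K$ and $v\notin K\cup N(K)$, then $u$ and
$v$ lie in the same part, and $N(K)$ is the other part. So these maps form a
$q$-labeling of a graph $G$ with more than $q^{\lambda(G)+1}$ vertices.

Finally, odd cycles are $3$-critical and have only one cycle length. Thus neither
the assumption $k\ge4$ in Theorem~\ref{main} nor the assumption on the minimum
degree in Theorem~\ref{general} can be dropped.

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich and P.~Seymour, Long cycles in critical
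graphs, \emph{J. Graph Theory} 35 (2000), 193--196.

\bibitem{BGS} M.~Buci\'c, L.~Gishboliner and B.~Sudakov, Cycles of many lengths in
Hamiltonian graphs, \emph{Forum Math. Sigma} 10 (2022).

\bibitem{CN} X.~Chen and B.~Ning, Cycle lengths and chords under chromatic and
degree constraints, arXiv:2607.15501.

\bibitem{DKMMZ} F.~Di~Braccio, K.~Katsamaktsis, J.~Ma, A.~Malekshahian and
Z.~Zhao, Leaf-to-leaf paths and cycles in degree-critical graphs,
arXiv:2504.11656.

\bibitem{D} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London
Math. Soc.} 2 (1952), 69--81.

\bibitem{G} T.~Gallai, Kritische Graphen I, \emph{Publ. Math. Inst. Hungar. Acad.
Sci.} 8 (1963), 165--192.

\bibitem{GHLM} J.~Gao, Q.~Huo, C.-H.~Liu and J.~Ma, A unified proof of conjectures
on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022), 7615--7653.

\bibitem{GHM} J.~Gao, Q.~Huo and J.~Ma, A strengthening on odd cycles in graphs of
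given chromatic number, \emph{SIAM J. Discrete Math.} 35 (2021), 2317--2327.

\bibitem{Gy} A.~Gy\'arf\'as, Graphs with $k$ odd cycle lengths, \emph{Discrete
Math.} 103 (1992), 41--48.

\bibitem{Ham} Hamiltonian graphs have linearly many cycle lengths, preprint,
arXiv:2612.39949.

\bibitem{KK} J.~B.~Kelly and L.~M.~Kelly, Paths and circuits in critical graphs,
\emph{Amer. J. Math.} 76 (1954), 786--792.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of
K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LM} H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd
cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{MS} P.~Mih\'ok and I.~Schiermeyer, Cycle lengths and chromatic number of
graphs, \emph{Discrete Math.} 286 (2004), 147--149.

\bibitem{ST} A.~Shapira and R.~Thomas, Color-critical graphs have logarithmic
circumference, \emph{Adv. Math.} 227 (2011), 2309--2326; arXiv:0908.3169.

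\bibitem{Win} S.~Win, On a connection between the existence of $k$-trees and the
toughness of a graph, \emph{Graphs Combin.} 5 (1989), 201--205.

\end{thebibliography}

\end{document}
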